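\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A short proof of the analyticity of the motion of a rigid body
in an incompressible perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body moves in an incompressible perfect fluid inside a bounded
domain of $\R^3$. Glass, Sueur and Takahashi proved that, when the
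boundaries are analytic and the velocity is $C^{1,\alpha}$, the motion of
the body and the flow of the fluid are analytic in time. We give a short
proof of this theorem. Weber's formula and six explicit test fields, built
from a cutoff function carried by the fluid, turn the system into an
analytic ordinary differential equation in a Banach space. The same
equation solves the Cauchy problem, with analytic dependence on the data.
\end{abstract}

\section{Introduction}

The subject of this paper is the main theorem of Glass, Sueur and Takahashi
\cite{GST}, on the time regularity of a rigid body and of the perfect fluid
around it. We recall the statement first, and then compare our proof with
the earlier ones.

\subsection{Analyticity of the motion of the fluid-body system}

Let $\Omega\subset\R^3$ be a bounded domain and let $\cS_0\subset\Omega$ be
the closure of a regular domain, carrying a positive density
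$\rho\in L^\infty(\cS_0)$. At time $t$ the body is
$\cS(t):=\Phi^{\cS}(t)(\cS_0)$, where $\Phi^{\cS}(t)\in SE(3)$ and
$\Phi^{\cS}(0)=\Id$. The fluid has density one and fills
$\cF(t):=\Omega\setminus\cS(t)$; we write $\cF_0:=\cF(0)$. Let $m$,
$x_B(t)$, $\mathcal J(t)$ and $r(t)$ be the mass, center of mass, inertia
matrix and angular velocity of the body. Its velocity field is
$v(t,x):=x_B'(t)+r(t)\wedge(x-x_B(t))$, so that
$\partial_t\Phi^{\cS}=v\circ\Phi^{\cS}$. With $n$ the unit normal directed
out of the fluid, the fluid velocity $u$ and the pressure $p$ obey
\begin{gather}
\partial_t u+(u\cdot\nabla)u+\nabla p=0,\qquad \div u=0
\quad\text{in }\cF(t), \label{euler}\\
u\cdot n=0\ \text{ on }\partial\Omega,\qquad
(u-v)\cdot n=0\ \text{ on }\partial\cS(t), \label{slip}\\
m x_B''=\int_{\partial\cS(t)}p\,n\,d\Gamma,\qquad
(\mathcal Jr)'=\int_{\partial\cS(t)}(x-x_B)\wedge p\,n\,d\Gamma.
\label{newton}
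\end{gather}
The initial values of $u$ and $v$ are denoted $u_0$ and $v_0$.

Fix $\lambda\in\N=\{0,1,\dots\}$ and $\alpha\in(0,1)$. H\"older spaces are
always taken up to the boundary. A solution of
\eqref{euler}--\eqref{newton} on an open interval $J\ni0$ is called
\emph{classical} if $\Phi^{\cS}$ is $C^2$, $\cS(t)\subset\Omega$, $u$ is
$C^1$ in $(t,x)$ up to the boundary, and
$\|u(t)\|_{C^{\lambda+1,\alpha}(\cF(t))}$ is locally bounded on $J$. The
flow of the fluid is defined on $J\times\overline{\cF_0}$ by
$\partial_t\Phi^{\cF}=u\circ\Phi^{\cF}$ and $\Phi^{\cF}(0)=\Id$.

\begin{Theorem}\label{main}
Suppose that $\partial\Omega$ and $\partial\cS_0$ are analytic. Then every
classical solution on $J$ satisfies
\[
(\Phi^{\cS},\Phi^{\cF})\in
C^\omega\big(J;\,SE(3)\times C^{\lambda+1,\alpha}(\cF_0)\big).
\]
\end{Theorem}

The solutions of \cite[Theorem 4]{GST} are classical in this sense, so
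Theorem~\ref{main} contains \cite[Theorem 5]{GST}.\footnote{The numbering is
that of the first arXiv version.} Nothing is assumed about the topology of
$\cF_0$. No result of \cite{GST} is used below, and the existence of
solutions is recovered in the appendix.

\subsection{Earlier work and idea of the proof}

For a fluid filling the whole space, smoothness of the trajectories is due
to Chemin \cite{Chemin}, and analyticity to Serfati \cite{Serfati} and
Gamblin \cite{Gamblin}. Kato \cite{Kato} proved smoothness in bounded
domains. The proof in \cite{GST} makes Kato's method quantitative: all the
material derivatives of the velocity and of the pressure are bounded by
induction, using combinatorial commutator identities and div-curl estimates
on moving domains. Without a body, Frisch and Zheligovsky \cite{FZ} found a
simpler recursion for the Taylor coefficients of the flow, based on Cauchy's
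invariants. Besse and Frisch \cite{BF} extended it to simply connected
bounded domains by expanding the equation of the boundary along the flow.

Another line of work, which includes \cite{EM,BB}, treats the Lagrangian
equations as an ordinary differential equation. Houot, San Mart\'{\i}n and
Tucsnak \cite{HST} did so for immersed bodies, to obtain existence and
uniqueness in Sobolev spaces. For fluids without boundary, analytic
differential equations were used by Serfati \cite{Serfati}, Shnirelman
\cite{Shnirelman}, Inci \cite{Inci} and Hernandez \cite{Hernandez}. Our plan
is closest to that of Shnirelman who, on the torus, recovers the velocity
from a linear system depending analytically on the configuration. We also
borrow the use of Weber's formula together with the Leray projector, and the
observation that it loses no derivative, from Constantin \cite{Constantin}.
The positivity of Kirchhoff's added mass plays the same part here as in
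\cite{GST}.

What we add is a way to fit the body into such a linear system. It is
standard to extend a rigid velocity to the fluid by cutting off its vector
potential. We let the cutoff \emph{move with the fluid}. The resulting test
fields eliminate the pressure, and they are rational functions of the flow
and of its gradient, although the cutoff is not analytic. The six momenta
associated with them are taken as unknowns. It then remains to invert one
linear operator, at one configuration. There is no induction on derivatives,
no estimate of the pressure, and no elliptic problem on a moving domain.

Section~\ref{skeleton} reduces Theorem~\ref{main} to two propositions, which
are proved in Sections~\ref{identities} and~\ref{operator}. The appendix, on
the Cauchy problem, is not needed for Theorem~\ref{main}.

\section{Skeleton of the proof of Theorem \ref{main}}\label{skeleton}

\subsection{Preliminaries and notations}

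Set $k:=\lambda+1$ and $E:=C^{k,\alpha}(\cF_0;\R^3)$. Let $\cA$ be the space
of affine maps of $\R^3$, let $\cR$ be the six-dimensional space of rigid
fields $\eta(x)=a+b\wedge x$, and let $\cR^*$ be its dual. We write $DX$ for
the Jacobian matrix of $X$ and $DX^*$ for its transpose. The signed distance
$d$ to $\partial\cF_0$, negative in $\cF_0$, is analytic near
$\partial\cF_0$. Hence $n_0:=\nabla d$ is an analytic extension of the
normal. We use three classical facts.

\begin{itemize}
\item[(A)] \emph{The Neumann problem} (\cite{Nardi}, and \cite{ADN} for
higher regularity). Given $f\in C^{k-1,\alpha}(\cF_0)$ and
$g\in C^{k,\alpha}(\partial\cF_0)$, there is a unique locally constant
function $c$ for which the problem $\Delta\phi=f-c$, $\partial_n\phi=g$ is
solvable, and $N(f,g):=\nabla\phi$ defines a bounded linear operator into
$E$. Let $P$ be the orthogonal projector of $L^2(\cF_0;\R^3)$ with kernel
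$\nabla H^1(\cF_0)$. Then
\begin{equation}\label{helmholtz}
(1-P)w=N(\div w,\,w\cdot n_0)\qquad\text{for }w\in E,
\end{equation}
so $P$ is bounded on $E$.

\item[(B)] \emph{The Newtonian potential} \cite[Chapter 4]{GT}. Convolution
with $K(x):=1/(4\pi|x|)$ is bounded from the $C^{k-1,\alpha}(\R^3)$
functions supported in a given ball to $C^{k+1,\alpha}(\cF_0)$.

\item[(C)] \emph{Analytic maps between Banach spaces}, that is, local sums
of normally convergent power series. Continuous multilinear maps and the
inversion of operators are analytic, and so are composites and derivatives
of analytic maps. If $Z$ is analytic, the Cauchy problem for $z'=Z(z,\mu)$
has a unique local solution, which is analytic in time, in the initial value
and in the parameter $\mu$. (One complexifies and runs Picard's iteration
with complex time; see for instance \cite[Section 2]{Shnirelman}.)
\end{itemize}

\subsection{A linear system for the velocities}

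Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\cS_0$. A rigid field
$\eta(x)=a+b\wedge x$ is the curl of
$\psi_\eta(x):=\frac12(a\wedge x-|x|^2b)$. For $X\in E$ with $DX$ invertible
we define on $\cF_0$
\begin{equation}\label{W}
W_\eta(X):=\chi\,\eta(X)+\big((DX^*)^{-1}\nabla\chi\big)\wedge\psi_\eta(X).
\end{equation}
Note that $\chi$ is evaluated at the label $x$, and not at $X(x)$.

Let $q=(X,\tau)\in E\times\cA$ be close to $q_0:=(\Id,\Id)$ and let
$(V,v)\in E\times\cR$. No constraint is imposed on these variables. Put
\[
f:=\tr\big(DV\,(DX)^{-1}\big),\qquad
g:=\begin{cases}
V\cdot n_0(X)&\text{on }\partial\Omega,\\
(V-v(X))\cdot D\tau\,n_0(\tau^{-1}\circ X)&\text{on }\partial\cS_0.
\end{cases}
\]
We define an operator $L(q)=(L_1(q),L_2(q))$, linear in $(V,v)$, and a map
$G$ with values in $\cR^*$ by
\begin{align*}
L_1(q)(V,v)&:=P(DX^*V)+N(f,g),\\
L_2(q)(V,v)&:\ \eta\in\cR\mapsto\int_{\cF_0}V\cdot W_\eta(X)\,dx
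+\int_{\cS_0}\rho\,v(\tau)\cdot\eta(\tau)\,dx,\\
G(X,V)&:\ \eta\in\cR\mapsto\int_{\cF_0}V\cdot W_\eta'(X)V\,dx,
\end{align*}
where $W_\eta'(X)V$ is the derivative of $W_\eta$ at $X$ in the direction
$V$.

For a classical solution we take
\[
X:=\Phi^{\cF},\qquad \tau:=\Phi^{\cS},\qquad V:=\partial_tX=u\circ X,
\]
and $v$ is the velocity of the body. By the usual theory of flows (extend
$u$ to $\R^3$ and apply Gronwall's lemma), $X(t)$ is a volume-preserving
diffeomorphism from $\overline{\cF_0}$ to $\overline{\cF(t)}$, sending
$\partial\Omega$ to itself and $\partial\cS_0$ to $\partial\cS(t)$, and
$X(t)$ and $V(t)$ are locally bounded in $E$. Since
$X(t)-X(s)=\int_s^tV$ pointwise, $X$ is locally Lipschitz with values in
$E$. In particular $q(t)$ is close to $q_0$ for small $t$.

\begin{Proposition}\label{Pid}
For a classical solution and for small $t$, the momentum
$I:=L_2(q)(V,v)$ is a $C^1$ function of time, and
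\[
L_1(q)(V,v)=Pu_0,\qquad I'=G(X,V).
\]
\end{Proposition}

\begin{Proposition}\label{Pop}
There is a neighborhood $\cU$ of $q_0$ in $E\times\cA$ such that $L(q)$ is
an isomorphism from $E\times\cR$ to $E\times\cR^*$ for $q\in\cU$, and such
that $q\mapsto L(q)^{-1}$ and $(q,V)\mapsto G(X,V)$ are analytic on $\cU$
and $\cU\times E$ respectively.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By the two propositions, for small $t$ the function $z:=(X,\tau,I)$
satisfies
\begin{equation}\label{ode}
X'=V,\quad \tau'=v\circ\tau,\quad I'=G(X,V),
\quad\text{where }(V,v)=L(X,\tau)^{-1}(Pu_0,I).
\end{equation}
The right-hand side is an analytic function of $z\in\cU\times\cR^*$. The
first equation holds a priori at each point of $\overline{\cF_0}$. But $z$
is continuous, hence so is $V$ with values in $E$, and therefore
$X(t)=\Id+\int_0^tV$ holds in $E$. Thus $z$ is a $C^1$ solution of
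\eqref{ode}, and by (C) it is analytic near $t=0$.

Now let $t_0\in J$. The body $\cS(t_0)$ is contained in $\Omega$ and has an
analytic boundary. So the flows $(\tilde X,\tilde\tau)$ issued from the
identity at time $t_0$ are analytic near $t_0$. We have
$\Phi^{\cF}(t)=\tilde X(t)\circ\Phi^{\cF}(t_0)$ and
$\Phi^{\cS}(t)=\tilde\tau(t)\circ\Phi^{\cS}(t_0)$. Composition on the right
with the fixed map $\Phi^{\cF}(t_0)$ is a bounded linear operator from
$C^{k,\alpha}(\cF(t_0))$ to $C^{k,\alpha}(\cF_0)$, and the theorem follows.
\end{proof}

\section{Formal identities: proof of Proposition \ref{Pid}}
\label{identities}

\subsection{In the fluid}

We have $f=(\div u)\circ X=0$. The normal to $\partial\cS(t)$ at $y$ is
$D\tau\,n_0(\tau^{-1}(y))$, so $g=0$ by \eqref{slip}. Moreover
$\partial_tV=-(\nabla p)\circ X$ and $\partial_tDX=DV$, whence
\begin{equation}\label{weber}
\partial_t(DX^*V)=DV^*V+DX^*\partial_tV
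=\nabla\big(\tfrac12|V|^2-p\circ X\big).
\end{equation}
Applying $P$ and integrating in time gives Weber's formula
$P(DX^*V)=Pu_0$. Hence $L_1(q)(V,v)=Pu_0$.

\subsection{On the body}

Fix $\eta(x)=a+b\wedge x$, and consider on $\overline{\cF(t)}$ the field
\[
w:=\curl\big((\chi\circ X^{-1})\,\psi_\eta\big).
\]
By the chain rule, $w\circ X=W_\eta(X)$. The field $w$ is continuous and
divergence-free in the sense of distributions. It equals $\eta$ near
$\partial\cS(t)$ and vanishes near $\partial\Omega$. Since $X$ preserves
volume, Green's formula gives
\[
\int_{\cF_0}\partial_tV\cdot W_\eta(X)\,dx
=-\int_{\cF(t)}\nabla p\cdot w\,dx
=-\int_{\partial\cS(t)}p\,\eta\cdot n\,d\Gamma .
\]
We now differentiate
$I(\eta)=\int_{\cF_0}V\cdot W_\eta(X)+\int_{\cS_0}\rho\,\tau'\cdot\eta(\tau)$.
This is legitimate because $X$, $DX$, $V$ and $\tau'$ have time derivatives
which are continuous in $(t,x)$. As
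$\partial_t[W_\eta(X)]=W_\eta'(X)V$ and
$\tau'\cdot\partial_t[\eta(\tau)]=\tau'\cdot(b\wedge\tau')=0$, we obtain
\[
I'(\eta)-G(X,V)(\eta)=\int_{\cS_0}\rho\,\tau''\cdot\eta(\tau)\,dx
-\int_{\partial\cS(t)}p\,\eta\cdot n\,d\Gamma .
\]
From $mx_B=\int_{\cS_0}\rho\,\tau$ and
$\mathcal Jr=\int_{\cS_0}\rho\,(\tau-x_B)\wedge\tau'$ we get
$mx_B''=\int_{\cS_0}\rho\,\tau''$ and
$(\mathcal Jr)'=\int_{\cS_0}\rho\,(\tau-x_B)\wedge\tau''$. Writing
$\eta(x)=\eta(x_B)+b\wedge(x-x_B)$, we conclude that
\begin{multline}\label{balance}
I'(\eta)-G(X,V)(\eta)
=\eta(x_B)\cdot\Big(mx_B''-\int_{\partial\cS(t)}p\,n\,d\Gamma\Big)\\
+b\cdot\Big((\mathcal Jr)'
-\int_{\partial\cS(t)}(x-x_B)\wedge p\,n\,d\Gamma\Big).
\end{multline}
The right-hand side vanishes by \eqref{newton}. \qed

\section{Proof of Proposition \ref{Pop}}\label{operator}

\subsection{Two regularity lemmas}

The field $DX^*V$ is only $C^{k-1,\alpha}$, but the missing derivative lies
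in its gradient part.

\begin{Lemma}\label{Lbil}
The bilinear map $(X,V)\mapsto P(DX^*V)$ is bounded from $E\times E$ to $E$.
\end{Lemma}

\begin{proof}
Extend $X$ and $V$, by a bounded linear operator, to $C^{k,\alpha}(\R^3)$
fields supported in a fixed ball \cite[Lemma 6.37]{GT}. The field
$h:=DX^*V=\sum_jV_j\nabla X_j$ satisfies, in the sense of distributions,
\[
\curl h=\sum_j\nabla V_j\wedge\nabla X_j\in C^{k-1,\alpha}(\R^3).
\]
By (B), $\tilde h:=\curl(K*\curl h)$ obeys
$\|\tilde h\|_E\leq C\|X\|_E\|V\|_E$. On the other hand
$\tilde h=\curl\curl(K*h)=h+\nabla\div(K*h)$. Hence $Ph=P\tilde h$, and $P$
is bounded on $E$.
\end{proof}

The next lemma is standard. It is the only place where the analyticity of
the boundaries is needed.

\begin{Lemma}\label{Lcomp}
The map $Y\mapsto n_0\circ(\Id+Y)$ is analytic from a neighborhood of $0$ in
$C^{k,\alpha}(\partial\cF_0;\R^3)$ to $C^{k,\alpha}(\partial\cF_0;\R^3)$.
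\end{Lemma}

\begin{proof}
Near the compact set $\partial\cF_0$ we have
$|\partial^\beta n_0|\leq C^{1+|\beta|}\beta!$ for all $\beta\in\N^3$. Using
$(\beta+\gamma)!\leq2^{|\beta|+|\gamma|}\beta!\,\gamma!$ for
$|\gamma|\leq k+1$, we deduce
$\|\partial^\beta n_0\|_{C^{k,\alpha}(\partial\cF_0)}\leq
C_1^{1+|\beta|}\beta!$. Since $C^{k,\alpha}(\partial\cF_0)$ is a Banach
algebra, the Taylor series
$n_0\circ(\Id+Y)=\sum_\beta(\partial^\beta n_0)\,Y^\beta/\beta!$ converges
normally for small $Y$.
\end{proof}

\subsection{Analyticity of $L$ and $G$}

Near $q_0$, the matrix $(DX)^{-1}\in C^{k-1,\alpha}(\cF_0)$ and the maps
$\tau^{-1}\in\cA$ and $\tau^{-1}\circ X\in E$ are analytic functions of $q$.
With Lemma~\ref{Lcomp}, this shows that $(V,v)\mapsto(f,g)$ is a bounded
operator into $C^{k-1,\alpha}(\cF_0)\times C^{k,\alpha}(\partial\cF_0)$
which depends analytically on $q$. By (A) and Lemma~\ref{Lbil}, $L_1(q)$ is
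a bounded operator into $E$ which depends analytically on $q$.

By \eqref{W}, $W_\eta(X)$ is linear in $\eta$ and is a polynomial in $X$ and
$(DX)^{-1}$ with fixed smooth coefficients. So $X\mapsto W_\eta(X)$ is
analytic with values in $C^0(\overline{\cF_0};\R^3)$, and $L_2$ and $G$ are
analytic.

\subsection{Invertibility}

Isomorphisms form an open set, on which inversion is analytic. It is
therefore enough to invert $L(q_0)$. The field
$w_v:=W_v(\Id)=\curl(\chi\psi_v)$ is smooth and divergence-free, equals $v$
near $\partial\cS_0$ and vanishes near $\partial\Omega$. So at $q=q_0$ we
have $f=\div(V-w_v)$ and $g=(V-w_v)\cdot n_0$, and \eqref{helmholtz} yields
\[
L_1(q_0)(V,v)=PV+(1-P)(V-w_v)=V-(1-P)w_v .
\]
Given $(U,I)\in E\times\cR^*$, the equation $L(q_0)(V,v)=(U,I)$ thus means
that $V=U+(1-P)w_v$ and that, for all $\eta\in\cR$,
\[
\int_{\cF_0}(1-P)w_v\cdot(1-P)w_\eta\,dx+\int_{\cS_0}\rho\,v\cdot\eta\,dx
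=I(\eta)-\int_{\cF_0}U\cdot w_\eta\,dx .
\]
The left-hand side (added inertia plus true inertia) is a scalar product on
$\cR$, because $\rho>0$. So there is exactly one solution $(V,v)$, and it
depends continuously on $(U,I)$. This proves Proposition~\ref{Pop} and
completes the proof of Theorem~\ref{main}. \qed

\section{Appendix: Cauchy problem}

Equation \eqref{ode} is posed on an open subset of a Banach space, so it can
also be used to construct the solutions. Let $H$ be the closed subspace of
those $(u_0,v_0)\in E\times\cR$ which satisfy $\div u_0=0$ and \eqref{slip}
at $t=0$. The following statement should be compared with
\cite[Theorem 4 and Corollary 2]{GST}, where the dependence on the data is
shown to be $C^\infty$.

\begin{Theorem}\label{cauchy}
Suppose that $\partial\Omega$ and $\partial\cS_0$ are analytic. There is
$C_*=C_*(\Omega,\cS_0,\rho,\lambda,\alpha)>0$ such that, for $R>0$ and
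$\|(u_0,v_0)\|_H<R$, the system \eqref{euler}--\eqref{newton} has a unique
classical solution $(u,v)$ on $(-C_*/R,C_*/R)$. The map
$(t,u_0,v_0)\mapsto(\Phi^{\cS}(t),\Phi^{\cF}(t))\in SE(3)\times E$ is
analytic.
\end{Theorem}

\begin{proof}
{\bf 1.} Two solutions with the same data solve \eqref{ode} with the same
initial value. Their flows agree near $t=0$, and hence everywhere by
Theorem~\ref{main}.

For existence, the change of time scale $t\mapsto\kappa t$ reduces the
problem to finding one pair $\varepsilon,T>0$ such that data of norm less
than $\varepsilon$ give solutions on $(-T,T)$; then $C_*=\varepsilon T$.
Solve \eqref{ode} with $q(0)=q_0$ and $I(0)=L_2(q_0)(u_0,v_0)$. By (C), for
small $\varepsilon$ and $T$ the solution exists, keeps $q$ as close to $q_0$
as we wish, and is analytic in $(t,u_0,v_0)$. Since
$L_1(q_0)(u_0,v_0)=Pu_0$, we have $(V,v)(0)=(u_0,v_0)$. Since
$\tau'=v\circ\tau$ with $v\in\cR$, we have $\tau\in SE(3)$. Set
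$\cS(t):=\tau(t)(\cS_0)\subset\Omega$ and $\cF(t):=\Omega\setminus\cS(t)$.

\medskip
{\bf 2.} Applying $P$ and $1-P$ to $L_1(q)(V,v)=Pu_0$ gives $P(DX^*V)=Pu_0$
and $N(f,g)=0$. Thus $g=0$ and $f$ is locally constant in $x$. Now
$g=\partial_t[d(X)]$ on $\partial\Omega$ and
$g=\partial_t[d(\tau^{-1}\circ X)]$ on $\partial\cS_0$. So $X(t)$ sends each
component of $\partial\cF_0$ into the corresponding component of
$\partial\cF(t)$. Being $C^1$-close to $\Id$, the map $X(t)$ extends to a
diffeomorphism of $\R^3$ close to $\Id$. The image of each component of
$\partial\cF_0$ is then open and closed in $\partial\cF(t)$. Hence
$X(t)(\partial\cF_0)=\partial\cF(t)$, and therefore $X(t)(\cF_0)=\cF(t)$.

The field $u:=V\circ X^{-1}$ has the regularity required of a classical
solution, and $g=0$ is \eqref{slip}. The divergence $f\circ X^{-1}$ of $u$
is constant on each component of $\cF(t)$. Its integral there is a sum of
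fluxes of $v=\curl\psi_v$ through closed surfaces, which is zero. So
$\div u=0$, and $X$ preserves volume.

\medskip
{\bf 3.} Differentiating $P(DX^*V)=Pu_0$ in time gives
$P(DX^*\partial_tV)=0$, because $DV^*V$ is a gradient. Thus
$DX^*\partial_tV=-\nabla\pi$ with $\pi(t)\in C^1(\overline{\cF_0})$, and
$p:=\pi\circ X^{-1}$ satisfies \eqref{euler}. Finally, the derivation of
\eqref{balance} did not use \eqref{newton}. As $I'=G(X,V)$ and $\eta$ is
arbitrary, \eqref{balance} gives \eqref{newton}.
\end{proof}

\end{document}
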